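# A short proof of the stable classification of quadratic monomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xing proved that two basic algebras, one of them quadratic monomial, are stably equivalent if and only if they become isomorphic after deleting all nodes and semisimple summands. We give a short direct proof, valid for bound quiver algebras over any field. We transport the decomposition of the radical into the right ideals generated by the arrows, and read off a path basis of the second algebra. The central isomorphism theorem is proved from the Auslander–Reiten formula and elementary module theory.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a field. An *algebra* is a bound quiver algebra $A=kQ/I$, with $Q$ finite (possibly empty) and $I$ admissible. If $k$ is algebraically closed, this includes every finite-dimensional basic algebra. Modules are finite-dimensional right modules, and functors are $k$-linear. Paths are composed from left to right, and maps from right to left. An arrow $a$ goes from $s(a)$ to $t(a)$.

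Write $J=\operatorname{rad}A$, $P_i=e_iA$ and $S_i=P_i/e_iJ$. Thus $S_i$ is projective exactly when $i$ is a sink, and injective exactly when $i$ is a source. The semisimple direct summands of $A$ come from the isolated vertices. The module categories modulo projectives and modulo injectives are denoted by $\underline{\operatorname{mod}}\,A$ and $\overline{\operatorname{mod}}\,A$. A *stable equivalence* is an equivalence $\underline{\operatorname{mod}}\,A\to\underline{\operatorname{mod}}\,B$.

An algebra is *quadratic monomial* if it has a presentation in which $I$ is generated by paths of length two. It is *almost gentle* if, in such a presentation, each arrow $a$ admits at most one arrow $b$ with $ab\ne0$ and at most one arrow $c$ with $ca\neq0$. It is *string almost gentle* if in addition at most two arrows start, and at most two end, at each vertex.

A vertex $v$, or the module $S_v$, is a *node* if $v$ is neither a source nor a sink and $Je_vJ=0$. *Deleting* the node replaces $v$ by a source $v^+$, which takes its outgoing arrows, and a sink $v^-$, which takes its incoming arrows. The relations not passing through $v$ are kept. The inverse operation, *gluing*, identifies $v^+$ with $v^-$ and adds as relations all paths of length two through the new vertex. Equivalently, gluing passes to the subalgebra spanned by the radical, $e_{v^+}+e_{v^-}$, and the other vertex idempotents. Algebras linked by a chain of these operations are *stably equivalent of node type*.

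Call an algebra *reduced* if it has no nodes and no isolated vertices. Let $\widehat A$ be the reduced algebra obtained from $A$ by deleting all nodes and removing all isolated vertices. Finally, let $\underline{\operatorname{Gproj}}\,A$ be the stable category of Gorenstein-projective modules, and let $\mathcal T_A$ be its thick subcategory generated by the Gorenstein-projective node simples.

**Theorem A** (Chen–Xing [CX, Theorem 1.2], for $k$ algebraically closed). *Let $\Lambda$ and $\Gamma$ be algebras, with $\Lambda$ quadratic monomial. The following are equivalent.*

- (i) *$\Lambda$ and $\Gamma$ are stably equivalent.*
- (ii) *After removing their semisimple direct summands, $\Lambda$ and $\Gamma$ are stably equivalent of node type, up to isomorphism.*
- (iii) *$\widehat\Lambda\cong\widehat\Gamma$.*

*Under these conditions $\Gamma$ is quadratic monomial. If $\Lambda$ is almost gentle, or string almost gentle, then so is $\Gamma$. Moreover, there is a triangle equivalence*
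$$\underline{\operatorname{Gproj}}\,\Lambda/\mathcal T_\Lambda\simeq\underline{\operatorname{Gproj}}\,\Gamma/\mathcal T_\Gamma .$$

The difficulty lies in the reduced case.

**Theorem B** (cf. [CX, Theorem 3.6]). *Let $\Lambda$ and $\Gamma$ be stably equivalent reduced algebras, with $\Lambda$ given by a quadratic monomial presentation. Then there is an isomorphism $\Lambda\to\Gamma$ sending vertex idempotents to vertex idempotents.*

### 1.2. Previous work

Auslander and Reiten [AR74, AR78] developed the study of stable equivalences through Ext functors. Martínez-Villa showed that node deletion is a stable equivalence [MV80]. For the reduced algebras that he calls selfinjective-free, he extended a stable equivalence to a correspondence on all modules, and proved that it preserves radicals, the quiver and the dimensions of Hom spaces [MV90, Section 3].

To my knowledge, the only previous proof of Theorem B is that of Chen and Xing. It starts from these results of [MV90] and has two stages.

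1. Suppose that there are no projective-injective modules. Using Krause's basis for maps between tree modules [Kr], they write both algebras as square-zero extensions of a common stable endomorphism algebra. They match the two square-zero ideals as bimodules, lift the arrows, and correct the lifts until the relations hold.
2. In general they use induction on the number of arrows. Each step passes to an idempotent subalgebra, deletes the nodes that appear, tracks the vertex labels through the induced equivalences, and returns by a one-point extension.

### 1.3. What is new

The contribution of this paper is the proof of Theorem B in Section 3. It replaces both stages by one construction, and it uses no result from [CX], [MV90] or [Kr].

If arrows are transported as maps between projectives, their relations survive only modulo stably trivial maps, and an arrow starting at a projective-injective module is lost. We transport the *modules* $a\Lambda$ instead. They are never injective, and
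$$\operatorname{rad}\Lambda=\bigoplus_a a\Lambda,\qquad a\Lambda\cong P_{t(a)}\Big/\bigoplus_{s(b)=t(a),\ ab=0}b\Lambda .$$
Both statements pass to $\Gamma$ as statements about actual modules. The second one supplies a generator for each transported summand, and these generators satisfy the relations exactly.

The lemmas of Section 2 are classical in substance. Lemma 2 is an instance of the Auslander–Reiten method of minimal presentations [AR74, AR78], and results like Lemma 3 go back to [MV90]. We prove them in full. The equivalence $\beta$ below is also used in [CX]. Section 4 deduces Theorem A from Theorem B along the same lines as [CX].

### 1.4. Results used without proof

Besides Fitting's lemma, the Krull–Schmidt theorem and the basic properties of minimal projective presentations, Theorem B uses only the following textbook result.

**(AR)** The translation $\tau=D\operatorname{Tr}$ is an equivalence $\underline{\operatorname{mod}}\,A\to\overline{\operatorname{mod}}\,A$, and $\operatorname{Ext}^1_A(X,Y)\cong D\overline{\operatorname{Hom}}_A(Y,\tau X)$ naturally in $X$ and $Y$. Here $D=\operatorname{Hom}_k(-,k)$. See [AR75] and [ARS, Chapter IV].

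Section 4 uses two further published results, as does [CX]. They are the node deletion theorem of [MV80] and the description of $\underline{\operatorname{Gproj}}$ in [CSZ]. Both are stated there.

## 2. Three lemmas on stable categories

In this section the algebras are arbitrary. Write $\bar f$ for the class of a map $f$ in $\overline{\operatorname{mod}}\,A$. Call a module *injective-free* if it has no nonzero injective summand. Every submodule of the radical of a module is injective-free, because injective submodules split off.

A *weak cokernel* of a morphism $f$ is a morphism $g$ with $gf=0$ such that every $h$ with $hf=0$ factors through $g$.

**Lemma 1.**

- (a) *If $f\colon M\to N$ satisfies $\bar f=0$ and $N$ is injective-free, then $f(\operatorname{soc}M)=0$. Hence a map between injective-free modules that is invertible in $\overline{\operatorname{mod}}\,A$ is an isomorphism.*
- (b) *If $K\subseteq M$ and $f\colon K\to N$ satisfies $\bar f=0$, then $f$ extends to a map $h\colon M\to N$ with $\bar h=0$. Hence $M\to M/K$ is a weak cokernel of $K\to M$ in $\overline{\operatorname{mod}}\,A$.*
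- (c) *A surjection from an indecomposable nonprojective module onto a simple module is nonzero in $\underline{\operatorname{mod}}\,A$.*

*Proof.* (a) Let $E$ be injective. A map $E\to N$ that is nonzero on a simple submodule $S$ would embed the injective envelope of $S$ in $N$. So every map $E\to N$ kills $\operatorname{soc}E$, which proves the first claim. In particular, an endomorphism of $N$ whose class is the identity is the identity on $\operatorname{soc}N$, and is therefore bijective. This gives the second claim.

(b) Factor $f$ as $K\to E\to N$ with $E$ injective, and extend $K\to E$ to $M$. For the second claim, let $g\colon M\to N$ satisfy $\overline{g|_K}=0$, and extend $g|_K$ to $h$ in this way. Then $g-h$ has the same class as $g$ and factors through $M/K$.

(c) This follows from the dual of (a). ∎

Fix a stable equivalence $\alpha\colon\underline{\operatorname{mod}}\,\Lambda\to\underline{\operatorname{mod}}\,\Gamma$, and consider the equivalence
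$$\beta=\tau\alpha\tau^{-1}\colon\overline{\operatorname{mod}}\,\Lambda\to\overline{\operatorname{mod}}\,\Gamma .$$
Replacing these functors by isomorphic ones, we assume that the values of $\alpha$ have no nonzero projective summands and that the values of $\beta$ are injective-free. Then $\alpha$ preserves indecomposable nonprojective modules, and $\beta$ preserves indecomposable noninjective modules.

For a module $X$, let $\iota_X\colon\Omega X\to P(X)$ be the kernel of its projective cover. Two morphisms are called *isomorphic* if they differ by isomorphisms of their sources and of their targets.

**Lemma 2.** *Let $X$ and $Y$ be indecomposable nonprojective modules over $\Lambda$ and $\Gamma$, respectively. Then $\alpha X\cong Y$ if and only if $\beta(\bar\iota_X)\cong\bar\iota_Y$.*

*Proof.* By (AR),
$$\operatorname{Ext}^1_\Lambda(X,-)\cong D\overline{\operatorname{Hom}}_\Gamma(\beta-,\tau\alpha X),\qquad \operatorname{Ext}^1_\Gamma(Y,\beta-)\cong D\overline{\operatorname{Hom}}_\Gamma(\beta-,\tau Y).$$
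By Yoneda's lemma these two functors are isomorphic if and only if $\alpha X\cong Y$. A finitely presented functor on a Krull–Schmidt category and its minimal projective presentation determine each other up to isomorphism. So it suffices to show that
$$\overline{\operatorname{Hom}}(P(X),-)\longrightarrow\overline{\operatorname{Hom}}(\Omega X,-)\longrightarrow\operatorname{Ext}^1(X,-)\longrightarrow0$$
is a minimal projective presentation. The same argument applies to $Y$.

The sequence is exact by Lemma 1(b). Minimality means that $\bar\iota_X$ has no direct summand of the form $1_M$ or $0\to M$, with $M$ indecomposable and noninjective.

A summand $1_M$ would give maps $f\colon M\to\Omega X$ and $g\colon P(X)\to M$ with $\overline{g\iota_Xf}=1$. By Lemma 1(a), $g\iota_Xf$ would be an automorphism. But its image lies in $\operatorname{rad}M$, since $\Omega X\subseteq\operatorname{rad}P(X)$.

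A summand $0\to M$ would give maps $f\colon M\to P(X)$ and $g\colon P(X)\to M$ with $\overline{gf}=1$ and $\overline{g\iota_X}=0$. By Lemma 1(b) we may choose $g$ to factor through $X$. Since $gf$ is an automorphism, $M$ would be a summand of both $P(X)$ and $X$. But $X$ has no nonzero projective summand. ∎

**Lemma 3.** *Let $S$ be a nonprojective simple $\Lambda$-module. If $S$ is injective, or if $P(S)$ is not injective, then $\alpha S$ is simple.*

*Proof.* Suppose that $S$ is injective. Then every nonzero map starting at $S$ is a split monomorphism, so the same holds for $\alpha S$ in $\underline{\operatorname{mod}}\,\Gamma$. By Lemma 1(c), this applies to a surjection from $\alpha S$ onto a simple module $T$. Hence $\alpha S\cong T$.

For the other case, recall that a morphism $u\colon R\to P$ is a *sink map* if

- the morphisms into $P$ that factor through $u$ are exactly those that are not split epimorphisms, and
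- $uh=u$ implies that $h$ is invertible.

Two sink maps with the same target factor through each other, so they are isomorphic.

If $P$ is indecomposable, projective and not injective, then the inclusion $\iota\colon\operatorname{rad}P\to P$ is a sink map in the category modulo injectives. Indeed, every map into $P$ is a split epimorphism or factors through $\iota$. By Lemma 1(a), $\bar\iota$ is not a split epimorphism. By the same lemma, $\bar\iota\bar h=\bar\iota$ forces $h$ to be the identity on the socle, and hence invertible.

Now suppose that $P(S)$ is not injective. By Lemma 2, the indecomposable noninjective module $P'=\beta P(S)$ is a summand of $P(\alpha S)$, so it is projective. Let $T$ be its simple top. Both $\beta(\bar\iota_S)$ and $\bar\iota_T$ are sink maps with target $P'$, so they are isomorphic. In particular $\Omega T\cong\beta\Omega S\ne0$, so $T$ is not projective. Lemma 2 gives $\alpha S\cong T$. ∎

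## 3. Proof of Theorem B

Let $\Lambda=kQ/I$ and $\Gamma=kQ'/I'$ be reduced, with $I$ generated by paths of length two. Let $J$ and $J'$ be their radicals, and let $\alpha,\beta$ be as in Section 2. We use the notation $e_v,P_v,S_v$ for vertices of either quiver. The letters $a,b,c$ always denote arrows of $Q$. The condition $ab=0$ includes the case $t(a)\neq s(b)$.

The nonzero paths form a basis of $\Lambda$, and a product of arrows $a_1\cdots a_n$ is nonzero exactly when every $a_ra_{r+1}$ is nonzero. Put $L_a=a\Lambda$. This module has simple top and lies in $J$, so it is indecomposable and noninjective. We have $\operatorname{rad}P_i=\bigoplus_{s(a)=i}L_a$. For each arrow $a$ ending at $j$ there is the well-known exact sequence
$$0\longrightarrow K_a\longrightarrow P_j\xrightarrow{\ \pi_a\ }L_a\longrightarrow0,\qquad \pi_a(x)=ax,\qquad K_a=\bigoplus_{s(b)=j,\ ab=0}L_b. \tag{1}$$

We also need the following observation, which plays the role of [CX, Lemma 3.1]:
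$$aJ\ne0\quad\Longrightarrow\quad\bar\pi_a\ne0. \tag{2}$$
To see this, take a longest nonzero path $ap$ beginning with $a$. The path $p$ has positive length, so $pc\neq0$ would imply $apc\ne0$. Thus $p\in\operatorname{soc}P_j$ and $\pi_a(p)\neq0$, and Lemma 1(a) gives (2).

Call a vertex *inner* if it is neither a source nor a sink. Since $\Lambda$ has no nodes, the inner vertices of $Q$ are exactly the targets of the arrows $a$ with $aJ\ne0$. By (2), $P_j$ is not injective when $j$ is an inner vertex of $Q$.

### Step 1. The simple modules

A vertex $i$ of $Q$ that is not a sink is either a source or inner. In both cases $\alpha S_i$ is simple, by Lemma 3.

Conversely, let $T$ be a nonprojective simple $\Gamma$-module. Write $T\cong\alpha X$ with $X$ indecomposable, and choose a surjection $X\to S_i$. By Lemma 1(c), $S_i$ is not projective and there is a nonzero map $T\to\alpha S_i$. Both modules are simple, so $T\cong\alpha S_i$. We therefore have a bijection
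$$\sigma\colon\{\text{non-sinks of }Q\}\to\{\text{non-sinks of }Q'\},\qquad \alpha S_i\cong S_{\sigma i}.$$

The opposite algebras satisfy the same hypotheses, and $D\beta D$ is a stable equivalence between them. Applying the result just proved to $D\beta D$ gives a bijection
$$\theta\colon\{\text{non-sources of }Q\}\to\{\text{non-sources of }Q'\},\qquad \beta S_j\cong S_{\theta j}.$$

### Step 2. The radical

Let $i$ be a non-sink of $Q$. Lemma 2, applied to $S_i$, gives an isomorphism of morphisms in $\overline{\operatorname{mod}}\,\Gamma$:
$$\beta(\operatorname{rad}P_i\to P_i)\cong(\operatorname{rad}P_{\sigma i}\to P_{\sigma i}).$$
By Lemma 1(a), the isomorphism between the sources is represented by an isomorphism of modules $\bigoplus_{s(a)=i}\beta L_a\to\operatorname{rad}P_{\sigma i}$. Let $L'_a$ be the image of $\beta L_a$. Since $\sigma$ is a bijection, we obtain decompositions into right ideals
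$$e_{\sigma i}J'=\bigoplus_{s(a)=i}L'_a,\qquad J'=\bigoplus_aL'_a. \tag{3}$$

Use these isomorphisms to identify $\beta L_a$ with $L'_a$, and $\beta P_i$ with $P_{\sigma i}$, in $\overline{\operatorname{mod}}\,\Gamma$. Then $\beta$ sends each inclusion $L_a\to P_i$ to the inclusion $L'_a\to P_{\sigma i}$.

### Step 3. The arrows

**Claim.** *For each arrow $a\colon i\to j$, the module $L'_a$ has a generator $a'=a'e_{\theta j}$ such that*
$$\{x\in J' : a'x=0\}=\bigoplus_{b\,:\,ab=0}L'_b. \tag{4}$$
*Moreover, $\sigma j=\theta j$ if $aJ\ne0$.*

If $aJ=0$, then $L_a\cong S_j$. So $L'_a\cong S_{\theta j}$, and any nonzero $a'\in L'_a$ will do.

Suppose that $aJ\ne0$, so that $j$ is inner. Put
$$K'=\bigoplus_{s(b)=j,\ ab=0}L'_b\ \subseteq\ \operatorname{rad}P_{\sigma j},$$
and let $\rho\colon P_{\sigma j}\to C=P_{\sigma j}/K'$ be the quotient map. By Step 2, $\beta$ sends the inclusion $K_a\to P_j$ to the inclusion $K'\to P_{\sigma j}$. By (1) and Lemma 1(b), both $\beta(\bar\pi_a)$ and $\bar\rho$ are weak cokernels of the latter inclusion. Hence there are maps $u\colon C\to L'_a$ and $v\colon L'_a\to C$ with
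$$\beta(\bar\pi_a)=\bar u\bar\rho,\qquad \bar\rho=\bar v\,\beta(\bar\pi_a).$$

By (2), $\beta(\bar\pi_a)$ is nonzero, and therefore so is $\bar\rho$. These two morphisms are fixed by composition with $\overline{uv}$ and $\overline{vu}$ respectively, so neither $uv$ nor $vu$ is nilpotent. The module $L'_a$ is indecomposable, and so is $C$, since it has simple top. By Fitting's lemma $uv$ and $vu$ are automorphisms. Thus $u$ is an isomorphism of modules.

Put $a'=u\rho(e_{\sigma j})$. This element generates $L'_a$, and its right annihilator in $P_{\sigma j}$ is $K'$. Since $a'=a'e_{\sigma j}$, it also annihilates every $L'_b$ with $s(b)\ne j$. This proves (4).

It remains to show that $\sigma j=\theta j$. The surjection $L_a\to S_j$ does not extend to $P_i$, because $L_a\subseteq\operatorname{rad}P_i$. By Lemma 1(b) its class is nonzero. Applying $\beta$ gives a nonzero map $L'_a\to S_{\theta j}$. The top of $L'_a\cong C$ is $S_{\sigma j}$, so $\sigma j=\theta j$. The Claim is proved.

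### Step 4. The isomorphism

For a nonzero path $p=a_1\cdots a_n$ with $n\ge1$, put $\varphi(p)=a'_1\cdots a'_n$. By (3) and the Claim,
$$L'_a=ka'\oplus a'J'=ka'\oplus\bigoplus_{b\,:\,ab\ne0}a'L'_b,$$
and left multiplication by $a'$ is injective on each $L'_b$ in this sum. Also $\dim L_b<\dim L_a$ whenever $ab\ne0$. By induction on $\dim L_a$, the elements $\varphi(p)$, for the nonzero paths $p$ beginning with $a$, form a basis of $L'_a$.

Thus $\varphi$ extends to a linear bijection $J\to J'$. It is multiplicative, because $ab=0$ implies $a'b'=0$ by (4).

By the Claim, $\sigma$ and $\theta$ agree on inner vertices. Together they define a map $i\mapsto i'$ from the vertices of $Q$ to those of $Q'$, and
$$a'=e_{i'}\,a'\,e_{j'}\qquad\text{for every arrow }a\colon i\to j. \tag{5}$$
This map is surjective because $Q'$ has no isolated vertices.

Suppose that it is not injective. Since $\sigma$ and $\theta$ are injective, there are then a source $i$ and a sink $j$ with $\sigma i=\theta j$. This vertex of $Q'$ is inner. By (3) we have $e_{\sigma i}J'=\varphi(e_iJ)$, so
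$$J'e_{\sigma i}J'=\varphi(J)\varphi(e_iJ)=\varphi(Je_iJ)=0 .$$
Hence $\sigma i$ is a node of $\Gamma$, a contradiction.

So $i\mapsto i'$ is a bijection. By (5), setting $\varphi(e_i)=e_{i'}$ extends $\varphi$ to an algebra isomorphism $\Lambda\to\Gamma$. ∎

## 4. Proof of Theorem A

### The three conditions

We use Martínez-Villa's theorem [MV80, Theorem 2.10(c)]: *if $A'$ is obtained from $A$ by deleting nodes, then $\underline{\operatorname{mod}}\,A\simeq\underline{\operatorname{mod}}\,A'$.*

Semisimple summands do not affect the stable category, so (ii) implies (i). Node deletion neither creates nor removes isolated vertices, so (iii) implies (ii). If (i) holds, then $\widehat\Lambda$ and $\widehat\Gamma$ are stably equivalent reduced algebras, and $\widehat\Lambda$ is quadratic monomial. Theorem B gives (iii).

### The closure properties

Choose a presentation of $\Lambda$ that exhibits it as quadratic monomial, almost gentle or string almost gentle, as the case may be. The isomorphism $\widehat\Lambda\to\widehat\Gamma$ of Theorem B respects vertex idempotents, and hence sources and sinks. By the description of gluing as passage to a subalgebra, gluing corresponding pairs of vertices on the two sides gives isomorphic algebras.

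Consequently $\Gamma$ has a presentation obtained from that of $\Lambda$ by deleting nodes, gluing, and removing or adding isolated vertices. Each of these operations preserves:

- the property that the ideal of relations is generated by paths of length two;
- the set of pairs of arrows $(a,b)$ with $ab\neq0$;
- the partitions of the arrows by starting vertex and by ending vertex.

All three closure assertions follow.

### The Gorenstein-projective quotients

Let $A=kQ/I$ be quadratic monomial, and call a path of length two in $I$ a *relation*. A *perfect cycle* of length $\ell$ is a sequence $(a_r)_{r\in\mathbb Z/\ell}$ of distinct arrows, taken up to rotation, with the following property for every $r$: the path $a_ra_{r+1}$ is a relation, it is the only relation beginning with $a_r$, and it is the only relation ending with $a_{r+1}$.

Let $N_\ell$ be the radical square zero algebra of the oriented $\ell$-cycle. It is selfinjective, and the $\ell$ indecomposable objects of $\underline{\operatorname{mod}}\,N_\ell$ form one orbit under the shift $\Omega^{-1}$. We use the following theorem of Chen, Shen and Zhou [CSZ, Proposition 5.1, Lemma 5.3 and Theorem 5.7].

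> The assignment $a\mapsto aA$ is a bijection from the arrows on perfect cycles to the isomorphism classes of indecomposable nonprojective Gorenstein-projective modules. There is a triangle equivalence $\underline{\operatorname{Gproj}}\,A\simeq\prod_Z\underline{\operatorname{mod}}\,N_{\ell(Z)}$, where $Z$ runs over the perfect cycles and $\ell(Z)$ is the length of $Z$.

The factors of this product correspond to the $\Omega$-orbits of indecomposable objects. By (1), $\Omega(a_rA)\cong a_{r+1}A$ along a perfect cycle. We may therefore index the factors so that the indecomposable objects in the factor of $Z$ are the modules $aA$ with $a$ on $Z$.

Node simples are not projective, and $aA$ is a node simple exactly when $t(a)$ is a node. Hence $\mathcal T_A$ is the product of the factors whose cycles pass through a node. The quotient by $\mathcal T_A$ is the product of the remaining factors.

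The perfect cycles of $A$ that avoid the nodes are exactly the perfect cycles of $\widehat A$. Indeed, no oriented cycle passes through a source $v^+$ or a sink $v^-$, and node deletion leaves the relations through all other vertices unchanged. Therefore there is a triangle equivalence
$$\underline{\operatorname{Gproj}}\,A/\mathcal T_A\simeq\underline{\operatorname{Gproj}}\,\widehat A .$$
Apply this to $\Lambda$ and to $\Gamma$, which is now known to be quadratic monomial. Since $\widehat\Lambda\cong\widehat\Gamma$, the last assertion of Theorem A follows. ∎

## References

[AR74] M. Auslander and I. Reiten, *Stable equivalence of dualizing R-varieties*, Adv. Math. 12 (1974), 306–366.

[AR75] M. Auslander and I. Reiten, *Representation theory of Artin algebras III*, Comm. Algebra 3 (1975), 239–294.

[AR78] M. Auslander and I. Reiten, *Representation theory of Artin algebras VI*, Comm. Algebra 6 (1978), 257–300.

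[ARS] M. Auslander, I. Reiten and S. O. Smalø, *Representation Theory of Artin Algebras*, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

[CSZ] X.-W. Chen, D. Shen and G. Zhou, *The Gorenstein-projective modules over a monomial algebra*, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 1115–1134.

[CX] P. Chen and B. Xing, *Stable equivalence of quadratic monomial algebras*, arXiv:2611.05889 (2026).

[Kr] H. Krause, *Maps between tree and band modules*, J. Algebra 137 (1991), 186–194.

[MV80] R. Martínez-Villa, *Algebras stably equivalent to l-hereditary*, in: Representation Theory II, Lecture Notes in Mathematics 832, Springer, 1980, 396–431.

[MV90] R. Martínez-Villa, *Properties that are left invariant under stable equivalence*, Comm. Algebra 18 (1990), 4141–4169.
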